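\documentclass[a4paper,11pt,notitlepage]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}{Example}[section]

\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fix}{\mathrm{fix}}

\begin{document}
\title{A short proof of the correlation theorem for derangements with prescribed descents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eriksen, Freij and W\"astlund showed that among the permutations that decrease within blocks of given lengths, the proportion of derangements is increasing in the dominance order on the lengths, the only exception being a single block of odd length. We give a short proof, consisting of one differentiation of the generating function and one induction. Proofs of the generating function and of their $\lambda$-factorial formula are included, so the article is self-contained.
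\end{abstract}

A position $i$ of a permutation $\pi\in\Sym_n$ is called an \emph{excedance}, a \emph{fixed point} or a \emph{deficiency} according as $\pi_i>i$, $\pi_i=i$ or $\pi_i<i$. It is a \emph{descent} if $\pi_i>\pi_{i+1}$. A \emph{derangement} is a permutation having no fixed point. Motivated by a conjecture of Stanley on alternating permutations, Guo-Niu Han and Guoce Xin \cite{HX} found the generating function for derangements that decrease within consecutive blocks of given lengths.

Niklas Eriksen, Ragnar Freij and Johan W\"astlund \cite{EFW} derived this generating function combinatorially and turned it into a family of explicit formulas. They went on to prove a correlation theorem: apart from one obvious exception, making the block lengths more unequal never makes a derangement less likely. This is the result of \cite{EFW} that has lacked a short proof, and it is our main subject.

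The proof in \cite{EFW} is the only one that we know of. It moves a position between the first two blocks, and classifies permutations by the number $s$ of entries in these blocks whose values lie beyond them. This leads to two auxiliary functions of three variables and to seven lemmas, which supply a reduction to four blocks, a double binomial sum, closed forms for several base cases, and separate recursions and inductions for $s=0$ and $s\geq1$.

Here we work directly with the change caused by the move. Suitably normalised, it is a coefficient of $(\partial/\partial x_1-\partial/\partial x_2)F$, where $F$ is the generating function. Since this operator annihilates $1-x_1-\dots-x_k$, the change obeys a Pascal-type recursion, and one lemma determines its sign for any number of blocks (Section~\ref{sec:cor}).

The only input is the generating function. We prove it in Section~\ref{sec:gf} by the fixed point removal of \cite{HX,EFW}, carried out in all blocks at once. Section~\ref{sec:explicit}, which is not needed later, writes the count as a moment of differences of random variables. The free parameter in the explicit formulas of \cite{EFW} then appears as a common shift of these variables.

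The joint study of descents and cycle structure owes much to Gessel and Reutenauer \cite{GR}. Several questions from \cite{EFW} have since been answered by Elizalde \cite{Eli} and by Steinhardt \cite{Ste1,Ste2}, who also allows increasing blocks, and the $\lambda$-factorials were studied further by Sun and Zhuang \cite{SZ}.

\section{Notation and an example}

A \emph{composition} of $n$ is a sequence $\vc a=(a_1,\dots,a_k)$ of nonnegative integers whose sum $|\vc a|$ is $n$. We write $\vc a!=\prod_i a_i!$ and $\vc x^{\vc a}=\prod_i x_i^{a_i}$, and $\vc e_i$ is the $i$th unit vector.

Cut $[n]=\{1,\dots,n\}$ into consecutive \emph{blocks} of lengths $a_1,\dots,a_k$. Let $\Sym_{\vc a}$ consist of the permutations that decrease on every block, let $D(\vc a)$ be the set of derangements among them, and put $d(\vc a)=|D(\vc a)|$. Empty blocks have no effect, and the empty permutation counts as a derangement. The number of all derangements of $[n]$ is denoted by $D_n$.

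Sorting each block decreasingly defines an $\vc a!$-to-one map $\Phi_{\vc a}$ from $\Sym_n$ onto $\Sym_{\vc a}$, so $|\Sym_{\vc a}|=n!/\vc a!$. We are interested in
\[
N(\vc a)=|\Phi_{\vc a}^{-1}(D(\vc a))|=\vc a!\,d(\vc a),
\]
since $N(\vc a)/n!$ is the proportion of derangements in $\Sym_{\vc a}$.

To compare two compositions of $n$, pad them with zeros to a common length and arrange both in weakly decreasing order. Then $\vc a$ \emph{dominates} $\vc b$, written $\vc a\succeq\vc b$, if $a_1+\dots+a_j\geq b_1+\dots+b_j$ for every $j$.

\begin{example}
The set $D(3,2)$ consists of $542|31$, $541|32$, $432|51$ and $431|52$, so $N(3,2)=3!\cdot2!\cdot4=48$. For $n=5$ the dominance order is a chain, and the values along it are as follows.
\[
\begin{array}{c|ccccccc}
\vc a&11111&2111&221&311&32&41&5\\ \hline
d(\vc a)&44&23&12&8&4&2&0\\
N(\vc a)&44&46&48&48&48&48&0
\end{array}
\]
\end{example}

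\section{The generating function}\label{sec:gf}

Fix $k$, and let $F(\vc x)=\sum_{\vc a}d(\vc a)\vc x^{\vc a}$.

\begin{theorem}[Han and Xin]\label{thm:gf}
We have
\[
F(\vc x)=\frac{1}{(1+x_1)\cdots(1+x_k)(1-x_1-\dots-x_k)}.
\]
In particular, $d(\vc a)$ and $N(\vc a)$ do not depend on the order of the blocks.
\end{theorem}

\begin{proof}
To give a permutation $\pi$ is the same as to give its set of fixed points, together with the derangement obtained by deleting them and renumbering what is left. Positions and values are renumbered by the same increasing map. Hence the remaining entries keep their relative order, and their status as excedances or deficiencies.

Now $\pi$ decreases on a block if and only if its non-fixed entries there decrease and the block consists of excedances, then at most one fixed point, then deficiencies. The condition is necessary because $\pi_i-i$ is strictly decreasing on a decreasing block. It is sufficient because, if $\pi_r=r$, an excedance at $r-1$ has value greater than $r$ and a deficiency at $r+1$ has value less than $r$.

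Thus each decreasing block of a derangement, even an empty one, has exactly one place where a fixed point can be inserted. For $J\subseteq[k]$, the permutations in $\Sym_{\vc a}$ with fixed points in precisely the blocks indexed by $J$ therefore have generating function $F(\vc x)\prod_{j\in J}x_j$. Summing over $J$ gives
\[
F(\vc x)\prod_{j=1}^k(1+x_j)=\sum_{\vc a}\frac{|\vc a|!}{\vc a!}\,\vc x^{\vc a}=\frac1{1-x_1-\dots-x_k}.\qedhere
\]
\end{proof}

Summing only over $J\subseteq\{j+1,\dots,k\}$ gives the refinement in \cite{EFW}, where fixed points are forbidden in the first $j$ blocks only. We will use the theorem in the form
\begin{equation}\label{eq:gf}
(1-x_1-\dots-x_k)F(\vc x)=\sum_{\vc a}(-1)^{|\vc a|}\vc x^{\vc a}.
\end{equation}
Its coefficient of $x_1\cdots x_k$ is the familiar recursion $D_k=kD_{k-1}+(-1)^k$.

\section{An explicit formula}\label{sec:explicit}

The \emph{$\lambda$-factorial} of $m$ is $f_\lambda(m)=\sum_{\pi\in\Sym_m}\lambda^{\fix(\pi)}$, where $\fix$ counts fixed points. That $N(\vc a)$ equals the sum below is \cite[Theorem~5.1]{EFW}. The sum is shown to be independent of $\lambda$ by differentiation and by induction in \cite{EFW}, and by a sieve in \cite{Ste2}. We use instead a probabilistic form of the umbral representation of $f_\lambda$ in \cite{SZ}. Integrals against $e^{-t}$ are a classical tool for derangement problems; see \cite{EG}.

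\begin{theorem}
Let $X_0,\dots,X_k$ be independent exponential random variables of mean $1$. For every composition $\vc a$ of $n$ and every $\lambda\in\mathbb C$,
\[
N(\vc a)=\E\prod_{i=1}^k(X_0-X_i)^{a_i}
=\sum_{\vc b}(-1)^{|\vc b|}f_\lambda(n-|\vc b|)\prod_{i=1}^k\binom{a_i}{b_i}f_\lambda(b_i),
\]
where the sum is over all $\vc b$ with $0\leq b_i\leq a_i$ for each $i$.
\end{theorem}

\begin{proof}
Put $Y_i=X_i+\lambda-1$. Expanding $(1+(\lambda-1))^{\fix(\pi)}$ as a sum over sets of fixed points, and using $\E X_i^m=m!$, we find
\[
f_\lambda(m)=\sum_{j=0}^m\binom mj(\lambda-1)^j(m-j)!=\E Y_i^m.
\]
By the binomial theorem and independence, the sum over $\vc b$ is $\E\prod_i(Y_0-Y_i)^{a_i}$. Since $Y_0-Y_i=X_0-X_i$, the second equality follows. For $\lambda=1$ the sum is $\vc a!\sum_{\vc b}(-1)^{|\vc b|}(n-|\vc b|)!/(\vc a-\vc b)!$, which is $\vc a!\,d(\vc a)$ by Theorem~\ref{thm:gf}.
\end{proof}

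\section{The correlation theorem}\label{sec:cor}

We come to the main result, which is \cite[Theorem~7.1]{EFW}. The exception is needed because the decreasing permutation of odd length fixes its middle position.

\begin{theorem}[Eriksen, Freij and W\"astlund]\label{thm:cor}
Let $\vc a\succeq\vc b$ be compositions of $n$. Then $N(\vc a)\geq N(\vc b)$, unless $n$ is odd and $\vc a$ has only one nonempty block.
\end{theorem}

We compare the two ways of adding a position to one of the first two blocks. For a composition $\vc v=(p,q,v_3,\dots,v_k)$, where $k\geq2$, define the integer
\[
\delta(\vc v)=\frac{N(\vc v+\vc e_1)-N(\vc v+\vc e_2)}{\vc v!}
=(p+1)\,d(\vc v+\vc e_1)-(q+1)\,d(\vc v+\vc e_2).
\]
This is the coefficient of $\vc x^{\vc v}$ in $\partial F$, where $\partial=\partial/\partial x_1-\partial/\partial x_2$ is the operator familiar from the Schur--Ostrowski criterion \cite{MOA}. Applying $\partial$ to \eqref{eq:gf} gives
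\[
(1-x_1-\dots-x_k)\,\partial F=-\sum_{\vc v}(-1)^{|\vc v|}(p-q)\,\vc x^{\vc v},
\]
that is,
\begin{equation}\label{eq:rec}
\delta(\vc v)=\sum_{i:\,v_i>0}\delta(\vc v-\vc e_i)-(-1)^{|\vc v|}(p-q).
\end{equation}
We call the compositions $\vc v-\vc e_i$ in this sum the \emph{predecessors} of $\vc v$. We call $\vc v$ \emph{exceptional} if $\vc v=(p,0,\dots,0)$ with $p$ even. In that case \eqref{eq:rec} gives
\begin{equation}\label{eq:axis}
\delta(\vc v)=1-2+3-\dots-p=-p/2.
\end{equation}

The recursion adds $p-q$ at odd levels and subtracts it at even levels. So we want a lower bound at odd levels, large enough for two predecessors to pay for the next subtraction. Put
\[
h(p,q)=\lceil p/2\rceil-\lceil q/2\rceil.
\]
Then $0\leq h(p,q)\leq p-q$ for $p\geq q$, and since $\lceil m/2\rceil+\lceil(m-1)/2\rceil=m$ for all integers $m$,
\begin{equation}\label{eq:h}
h(p-1,q)+h(p,q-1)=p-q.
\end{equation}

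\begin{lemma}\label{lm:main}
Suppose that $p\geq q$ and that $\vc v=(p,q,v_3,\dots,v_k)$ is not exceptional. Then $\delta(\vc v)\geq0$, and if $|\vc v|$ is odd, $\delta(\vc v)\geq h(p,q)$.
\end{lemma}

\begin{proof}
We use induction on $|\vc v|$. If $p=q$, then $\delta(\vc v)=0=h(p,q)$ by the symmetry of $d$. Let $p>q$, so that each predecessor is either exceptional or covered by the induction hypothesis.

Suppose that $|\vc v|$ is even. All predecessors have odd sum, so they contribute nonnegative terms to \eqref{eq:rec}. The predecessor $\vc v-\vc e_1$ contributes at least $h(p-1,q)$. A second one contributes at least $h(p,q-1)$. Indeed, if $q>0$ we take $\vc v-\vc e_2$. If $q=0$ there is a predecessor $\vc v-\vc e_i$ with $i\geq3$, as $\vc v$ is not exceptional, and it contributes at least $h(p,0)=h(p,-1)$. By \eqref{eq:h}, $\delta(\vc v)\geq0$.

Suppose that $|\vc v|$ is odd. If no predecessor is exceptional, \eqref{eq:rec} gives $\delta(\vc v)\geq p-q\geq h(p,q)$. Otherwise exactly one is, namely $(|\vc v|-1,0,\dots,0)$. This forces $q\leq1$ and $|\vc v|-1\leq p$, so \eqref{eq:rec} and \eqref{eq:axis} give $\delta(\vc v)\geq-p/2+(p-q)$. Being an integer, $\delta(\vc v)$ is at least $\lceil p/2\rceil-q=h(p,q)$.
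\end{proof}

What remains is the standard passage from single moves to the dominance order, which goes back to Muirhead (see \cite{MOA}).

\begin{proof}[Proof of Theorem~\ref{thm:cor}]
By Lemma~\ref{lm:main} and symmetry, moving a position from one block to another that is at least as long does not decrease $N$, unless the result is a single block of odd length.

Take $\vc a\neq\vc b$ weakly decreasing and of the same length. Let $i$ be the first index where their partial sums differ, and $j$ the first later index where they agree. Then $a_i>b_i$ and $a_j<b_j$. The composition $\vc b'=\vc b+\vc e_i-\vc e_j$ is weakly decreasing, since $b_{i-1}=a_{i-1}\geq a_i>b_i$ if $i>1$, and $b_j>a_j\geq a_{j+1}\geq b_{j+1}$ if $j<k$. The move raises the partial sums with indices $i,\dots,j-1$ by one and leaves the others alone, so $\vc a\succeq\vc b'$. In particular $\vc b'$ is not a single block of odd length, for then $\vc a$ would be one too. Hence $N(\vc b')\geq N(\vc b)$, and finitely many such moves lead to $\vc a$.
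\end{proof}

\begin{example}
For two blocks, \eqref{eq:rec} produces the following values of $\delta(p,q)$. The negative entries are exceptional, and every other entry in the first two rows attains its bound in Lemma~\ref{lm:main}.
\[
\begin{array}{c|rrrrrrrr}
q\backslash p&0&1&2&3&4&5&6&7\\ \hline
0&0&1&-1&2&-2&3&-3&4\\
1&&0&0&0&1&0&2&0\\
2&&&0&1&0&3&1&6\\
3&&&&0&1&2&6&8
\end{array}
\]
\end{example}

Lemma~\ref{lm:main} also covers moves such as the one from $(2,1,4)$ to $(3,0,4)$, where a singleton joins a block of even length while other blocks are present. For such moves the comparison for $s=0$ in \cite{EFW} goes the wrong way, so that summing over $s$ calls for a further argument.

Finally, the recursion measures the correlation between having prescribed descents and being a derangement. Independence would mean $N(\vc a)=D_n$.

\begin{corollary}
If $\vc a$ has a block of length at least $2$ and is not a single block of odd length, then $N(\vc a)\geq D_n+D_{n-2}$. In particular, the correlation is strictly positive when $n\neq3$.
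\end{corollary}

\begin{proof}
Let $t_m=\delta(1,0,1,\dots,1)$, with $m$ ones after the zero. By \eqref{eq:rec}, $t_0=1$ and $t_m=mt_{m-1}+(-1)^m$, so $t_m=D_m$. Theorem~\ref{thm:cor} now gives $N(\vc a)\geq N(2,1,\dots,1)=D_n+t_{n-2}$.
\end{proof}

\section{An open problem}

An injective proof of Theorem~\ref{thm:cor} is asked for in \cite{EFW}. Our induction does not describe one, but it suggests a way to begin.

\begin{problem}
For non-exceptional $\vc v$ with $v_1\geq v_2$, find a natural set of permutations or words that is counted by $\delta(\vc v)$.
\end{problem}

\begin{thebibliography}{9}

\bibitem{Eli} S.~Elizalde, Descent sets of cyclic permutations, \emph{Adv. in Appl. Math.} 47 (2011), 688--709.

\bibitem{EFW} N.~Eriksen, R.~Freij and J.~W\"astlund, Enumeration of derangements with descents in prescribed positions, \emph{Electron. J. Combin.} 16 (2009), \#R32. Our numbering and comments refer to arXiv:0811.1925.

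\bibitem{EG} S.~Even and J.~Gillis, Derangements and Laguerre polynomials, \emph{Math. Proc. Cambridge Philos. Soc.} 79 (1976), 135--143.

\bibitem{GR} I.~M.~Gessel and C.~Reutenauer, Counting permutations with given cycle structure and descent set, \emph{J. Combin. Theory Ser. A} 64 (1993), 189--215.

\bibitem{HX} G.-N.~Han and G.~Xin, Permutations with extremal number of fixed points, \emph{J. Combin. Theory Ser. A} 116 (2009), 449--459.

\bibitem{MOA} A.~W.~Marshall, I.~Olkin and B.~C.~Arnold, \emph{Inequalities: Theory of Majorization and Its Applications}, second edition, Springer, 2011.

\bibitem{Ste1} J.~Steinhardt, Permutations with ascending and descending blocks, \emph{Electron. J. Combin.} 17 (2010), \#R14.

\bibitem{Ste2} J.~Steinhardt, Derangements with ascending and descending blocks, arXiv:0908.3330, 2009.

\bibitem{SZ} Y.~Sun and J.~Zhuang, $\lambda$-factorials of $n$, \emph{Electron. J. Combin.} 17 (2010), \#R169.

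\end{thebibliography}
\end{document}
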